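\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,cite}
\newcommand{\ft}[2]{{\textstyle\frac{#1}{#2}}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\trace{\mathop{\rm Tr}\nolimits}
\def\ch{\mathop{\rm ch}\nolimits}
\def\rme{{\rm e}}
\def\rmi{{\rm i}}
\def\rmd{{\rm d}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cW}{{\cal W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\da}{{\dot\alpha}}
\numberwithin{equation}{section}

\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE Anomaly cancellation in $\mathcal{N}=1$ supergravity\\[2mm]
and equivariant Bott-Chern cohomology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill
\begin{center}{\bf Abstract}\end{center}
{\small The fermions of matter-coupled $\mathcal{N}=1$ supergravity couple to
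composite connections, so that their anomalies depend on the scalar fields.
Peccei-Quinn and generalized Chern-Simons terms cancel only a special class of
these anomalies. We give a necessary and sufficient condition for the
cancellation of the local gauge, sigma model, K\"ahler and mixed gravitational
anomalies by a locally supersymmetric counterterm, for any K\"ahler target and
any gauge algebra. The counterterm may consist of a gauged Wess-Zumino term and
invariant terms with any number of derivatives. The condition is that the
anomaly polynomial be $\rmd\rmd^c$ of an equivariant $(2,2)$-form. The known
mechanism is the case in which this form is the real part of the gauge kinetic
function. For compact gauge groups and Stein targets, every anomaly that can be
cancelled in the bosonic theory can be cancelled in supergravity. In general
this fails: we exhibit a model with a complete target whose anomalies are
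topologically trivial, but cannot be removed without breaking supersymmetry.}
\vfill
\end{titlepage}
\tableofcontents
\newpage

\section{Introduction}

The gauge symmetries of a chiral theory can be consistent even if the fermion
spectrum is anomalous, provided that the classical action supplies the opposite
variation. In $\mathcal{N}=1$ supergravity the usual source of such a variation
is the holomorphic gauge kinetic function $f_{AB}(z)$, which may transform as
\begin{equation}
 \delta_C f_{AB}=\rmi C_{AB,C}+f_{CA}{}^Df_{BD}+f_{CB}{}^Df_{AD}\,,
 \label{shift}
\end{equation}
with real constants $C_{AB,C}$. The Peccei-Quinn term
$\Im f_{AB}\,\cF^A\wedge\cF^B$ is then not invariant. One can also add
generalized Chern-Simons (GCS) terms \cite{dWLVP,AFL}, specified by a tensor
$C^{\rm(CS)}_{AB,C}$. De Rydt, Rosseel, Schmidt, Van Proeyen and Zagermann
\cite{DRSVZ} showed that an anomaly with constant coefficients $d_{ABC}$ is
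cancelled, together with its supersymmetric partner, if
\begin{equation}
 C_{AB,C}=C^{\rm(CS)}_{AB,C}+d_{ABC}\,.
 \label{old}
\end{equation}
The bosonic part of this mechanism was extended to magnetic gaugings in
\cite{DSTVZ}.

Condition (\ref{old}) does not decide whether a given supergravity theory is
consistent, for two reasons.
\begin{enumerate}
\item The anomaly is in general not a constant tensor. The fermions couple to
the connection of the scalar manifold \cite{MN}, to the K\"ahler connection and
to gravity. These contributions were analysed in \cite{FK}, and bosonic
counterterms for flat targets were given in \cite{EFK}. They were left aside in
\cite{DRSVZ}.
\item The condition is only sufficient. If no $f_{AB}$ satisfies it, some other
counterterm might still work. For example, (\ref{old}) never cancels the cubic
anomaly of a semisimple group.
\end{enumerate}
Without supersymmetry the general answer is known: the anomaly polynomial $I$
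must vanish in the equivariant cohomology of the scalar manifold, $I=\rmd H$,
and the counterterm is the gauged Wess-Zumino term of $H$ \cite{HS,FS,HW}. With
supersymmetry there are constructions for particular cases. They include the
rigid Wess-Zumino term of Nemeschansky and Rohm \cite{NR}, the cancellation of
modular anomalies in string models \cite{DFKZ,KL,BG}, and the Wess-Zumino action
for superconformal anomalies, recently obtained in components in \cite{PP}. We
are not aware of a general criterion.

In this paper we derive one. Equivariant forms on a complex manifold have a
Hodge type, and $I$ is of type $(3,3)$. Our result is that
\begin{quote}
\emph{the anomaly can be cancelled in a locally supersymmetric way if and only
if there is a real equivariant $(2,2)$-form $b$ such that}
\end{quote}
\begin{equation}
 I=\rmd\rmd^c b\,.
 \label{main}
\end{equation}
The obstruction is thus a class in equivariant Bott-Chern cohomology, which is
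finer than the topological one. More precisely, we determine which gauged
Wess-Zumino terms have a completion in supergravity: they are those with
$H=\rmd^cb$ up to an exact form. For $b=\ft12\Re f_{AB}\cF^A\cF^B$ one recovers
(\ref{old}). As in \cite{DRSVZ}, the form of the one-loop anomaly is taken from
the literature, and we consider only local anomalies.

Equation (\ref{main}) resembles the Bianchi identity for the hermitian form of a
two-dimensional $(0,2)$ model \cite{Hull,Strominger}, which suggested it to us.
To construct the action we use the method of closed superforms and Weil
triviality \cite{BPT,GGKS,BH}, which has been applied to the Chern-Simons terms
of tensor hierarchies in \cite{BBLRR}. The proof of necessity uses the
elimination of contractible pairs, as in \cite{Brandt96}, and the idea of the
holomorphic twist, see \cite{SW,Williams}.

\bigskip

Section \ref{ss:forms} introduces equivariant forms and relates them to
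superforms. In section \ref{ss:anom} we specify the anomaly and the class of
counterterms. The supersymmetric action is constructed in section \ref{ss:WZ},
where we also compare with \cite{DRSVZ}. Section \ref{ss:nec} shows that
(\ref{main}) is necessary. In section \ref{ss:special} we treat Stein targets
and give the model in which supersymmetry obstructs the cancellation. Section
\ref{ss:concl} contains the conclusions, and an algebraic fact is proved in the
appendix.

\section{Equivariant forms in $\mathcal{N}=1$ supergravity}
\label{ss:forms}

\subsection{Forms on the scalar manifold}

Let $M$ be the K\"ahler manifold of the scalars $z^i$, and $L$ its K\"ahler line
bundle. The gauge algebra $\fg$ acts by holomorphic Killing vectors,
$\delta_Az^i=k^i_A$, with equivariant moment maps, which may include
Fayet-Iliopoulos constants. We do not assume that $\fg$ is compact or reductive.

An equivariant form is a $\fg$-invariant polynomial in commuting variables
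$\phi^A$, with differential forms on $M$ as coefficients \cite{BGV}. The
$\phi^A$ stand for the field strengths. To include gravitational anomalies we
adjoin one more variable $P$, which is real, invariant and closed. We assign the
types
\begin{equation}
 \rmd z^i:\ (1,0)\,,\qquad \rmd\bar z^{\bar\imath}:\ (0,1)\,,\qquad
 \phi^A:\ (1,1)\,,\qquad P:\ (2,2)\,,
\end{equation}
and write $\Omega=\oplus\,\Omega^{p,q}$ for the resulting algebra. Its
differential is $\rmd=\partial+\bar\partial$, with
\begin{equation}
 \partial=\partial_M-\phi^A\iota(\bar k_A)\,,\qquad
 \bar\partial=\bar\partial_M-\phi^A\iota(k_A)\,,\qquad
 \rmd^c\equiv\rmi(\bar\partial-\partial)\,.
 \label{ddbar}
\end{equation}
Here $\iota$ denotes contraction and $k_A=k_A^i\partial_i$. The operators
$\partial$ and $\bar\partial$ have types $(1,0)$ and $(0,1)$. They square to
zero and anticommute, so that $\rmd\rmd^c=2\rmi\partial\bar\partial$. A general
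element of $\Omega^{2,2}$ is
\begin{equation}
 b=b^{(2,2)}+b^{(1,1)}_A\phi^A+b_{AB}\phi^A\phi^B+\rho\,P\,,
 \label{bgeneral}
\end{equation}
where the superscripts give the types of ordinary forms, and $b_{AB}$ and $\rho$
are functions.

\subsection{Covariant superforms}
\label{ss:super}

We use the off-shell theory with the old minimal auxiliary fields, in K\"ahler
superspace \cite{BGG}. The coframe consists of anticommuting one-forms
$e^{\alpha\da}$ and commuting one-forms $\psi^\alpha$, $\bar\psi^\da$.
Equivalently, these are the generalized connections of \cite{Brandt96}, and
$\rmd$ is the sum of the exterior derivative and the BRST operator.

By tensor fields we mean an independent set of supercovariant fields and
supercovariant derivatives, as in section 3 of \cite{Brandt96}, not counting the
undifferentiated scalars. A \emph{covariant superform} is a polynomial in the
coframe and the tensor fields, with smooth coefficients on $M$, that is invariant
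under Lorentz, gauge and K\"ahler transformations and under changes of
coordinates on $M$. We denote the covariant $N$-forms by $\cA^N$. On them $\rmd$
equals the covariant derivative $\cD$. Suppressing numerical factors and some
indices, one has
\begin{equation}
 \begin{gathered}
 \cD e^{\alpha\da}=\psi^\alpha\bar\psi^\da\,,\qquad
 \cD\psi=e\psi\,G+e\bar\psi\,R+ee\,T\,,\\
 \cD t=\big(\psi^\alpha\cD_\alpha+\bar\psi^\da\bar\cD_\da
 +e^{\alpha\da}\cD_{\alpha\da}\big)t\,,
 \end{gathered}
 \label{structure}
\end{equation}
where $G$ and $R$ are the auxiliary fields, $T$ is the gravitino curvature and
$t$ is any tensor field. For the matter multiplets,
\begin{equation}
 \begin{aligned}
 \cD z^i&=\rmd z^i-W^Ak_A^i=\psi^\alpha\chi^i_\alpha+e^a\cD_az^i\,,\\
 \cF^A&=\psi_\alpha e^{\alpha\da}\bar\lambda^A_\da
 +\bar\psi_\da e^{\alpha\da}\lambda^A_\alpha+\ft12e^ae^b\cF^A_{ab}\,.
 \end{aligned}
 \label{matter}
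\end{equation}

The chiral density formula associates a closed covariant four-form with every
chiral superfield of the appropriate weight \cite{GGKS,Brandt96}. We apply it to
the square of the Weyl superfield $\cW_{\alpha\beta\gamma}$ and call the
parity-odd real combination $\hat P$. It has the structure
\begin{equation}
 \hat P=\psi\psi ee\,\bar\cW^2+\bar\psi\bar\psi ee\,\cW^2
 +(\mbox{terms with at least three }e)\,.
 \label{Phat}
\end{equation}
On spacetime it equals $p_1-\kappa\,c_1(L)^2$, up to $\rmd$ of a covariant
three-form. Here $p_1$ is the Pontryagin form, and the value of the constant
$\kappa$ will not matter.

The substitution $\rmd z\to\cD z$, $\phi^A\to\cF^A$, $P\to\hat P$ turns an
equivariant form $\alpha$ into a covariant superform $\hat\alpha$, and commutes
with $\rmd$. For any superform $J$, let $J_{m,n}$ be the part with $m$ factors
$\psi$ and $n$ factors $\bar\psi$. Equations (\ref{matter}) and (\ref{Phat}) give
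the link between supersymmetry and the Hodge type:
\begin{equation}
 \alpha\in\Omega^{p,q}\quad\Longrightarrow\quad
 \hat\alpha_{m,n}=0\ \mbox{ unless }\ m\le p\ \mbox{ and }\ n\le q\,.
 \label{type}
\end{equation}
We write $\cA^N_k$ for the covariant $N$-forms that contain only parts with
$m,n\le k$.

\subsection{Closed superforms}

According to (\ref{structure}), $\rmd$ raises each of $m$ and $n$ by at most
one. The only term that raises both is the algebraic operator
\begin{equation}
 \rmd_0=\psi^\alpha\bar\psi^\da\frac{\partial}{\partial e^{\alpha\da}}\,.
\end{equation}
Its cohomology is known \cite{Brandt93}. We need the following part of it, which
is derived in the appendix:
\begin{equation}
 \begin{gathered}
 \mbox{in degree $N\ge4$, the cohomology of $\rmd_0$ vanishes}\\
 \mbox{unless $mn=0$ and $m+n\ge N-2$.}
 \end{gathered}
 \label{d0}
\end{equation}
This implies, for $N\ge4$,
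\begin{equation}
 J\in\cA^N_{N-3}\,,\quad\rmd J=0\qquad\Longrightarrow\qquad
 J=\rmd J'\,,\quad J'\in\cA^{N-1}_{N-4}\,.
 \label{poincare}
\end{equation}
Indeed, the parts $J_{m,n}$ with the largest $m+n$ are $\rmd_0$-closed. By
(\ref{d0}) they vanish if $mn=0$, and otherwise they equal $\rmd_0J'_{m-1,n-1}$.
One can choose a Lorentz covariant inverse of $\rmd_0$ on its image, acting only
on the coframe, so that $J'_{m-1,n-1}$ is covariant. Subtracting
$\rmd J'_{m-1,n-1}$ keeps $J$ in $\cA^N_{N-3}$ and lowers the largest $m+n$. The
recursion therefore ends. If $J$ is real, $J'$ can be taken real.

\section{Anomalies and counterterms}
\label{ss:anom}

\subsection{The consistent anomaly}

The left-handed chiral fermions, gaugini and gravitino take values in the
hermitian holomorphic bundles $E_\chi=TM\otimes L^{-1/2}$,
$E_\lambda=\fg_\CC\otimes L^{1/2}$ and $L^{1/2}$. The metric on $\fg_\CC$ is
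$\Re f_{AB}$. Up to an overall normalization, the anomaly polynomial is
$I_6+I_2\,p_1$, where \cite{FK,EFK}
\begin{equation}
 \begin{aligned}
 I_6&=\ch_3(E_\chi)+\ch_3(E_\lambda)+3\ch_3(L^{1/2})\,,\\
 I_2&=-\ft1{24}\big[\ch_1(E_\chi)+\ch_1(E_\lambda)-21\ch_1(L^{1/2})\big]\,.
 \end{aligned}
 \label{I62}
\end{equation}
The equivariant curvature of a Chern connection is the sum of an ordinary
$(1,1)$-form and a term linear in $\phi^A$. Hence $\ch_k\in\Omega^{k,k}$, and
\begin{equation}
 I=I_6+\kappa\,I_2\,c_1(L)^2+I_2\,P
\end{equation}
is a real closed element of $\Omega^{3,3}$. Sections \ref{ss:WZ} and
\ref{ss:nec} use no other property of $I$.

On a contractible chart of $M$, and allowing the bare gauge fields $W^A$, one
has $I=\rmd Y$ for a Chern-Simons form $Y$. Its descent gives the consistent
anomaly. As a superform $Y$ is not closed, and the combined gauge and
supersymmetry anomaly is the descent of
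\begin{equation}
 Y-X\,,\qquad\mbox{where}\qquad\rmd X=\hat I\,,\qquad X\in\cA^5_2\,.
 \label{anomaly}
\end{equation}
Such an $X$ exists by (\ref{type}) and (\ref{poincare}) with $N=6$. By
(\ref{poincare}) with $N=5$, it is unique up to $\rmd$ of a covariant form,
which is a change of renormalization scheme.

Equation (\ref{anomaly}) is our input from the quantum theory. Let us check that
it is the standard supersymmetric anomaly \cite{Brandt93,Brandt96,MPY},
evaluated on the composite vector multiplets to which the fermions couple
\cite{KL,Butter}. For a vector multiplet the standard expression is $Y'-X'$,
where $X'$ consists of terms $e^4\,\bar\psi\bar\lambda\,\lambda\lambda$ and
$e^4\,\bar\psi\bar\lambda\,\cW^2$ and their conjugates. The first of these gives
the cubic gaugino term in the supersymmetry anomaly used in \cite{DRSVZ}. The
connection of a composite multiplet differs from the pulled-back Chern connection
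by a covariant one-form $e^at_a$, made of fermion bilinears and auxiliary
fields. Along the straight line between the two connections the curvature
$\cF_\tau$ has $m,n\le1$. Up to an exact form, $Y'-Y$ is then a combination of
$\int_0^1\rmd\tau\trace(e^at_a\cF_\tau^2)$ and $\trace(e^at_a)\hat P$. Both lie
in $\cA^5_2$, so that $Y'-X'$ is of the form (\ref{anomaly}).

\subsection{The counterterms}
\label{ss:ct}

We allow the sum of a gauged Wess-Zumino term and an arbitrary invariant
Lagrangian. This is the class in which the bosonic problem is solved
\cite{HS,FS,HW}. It contains the Peccei-Quinn terms, the GCS terms and the
counterterms of \cite{EFK}.\footnote{The coefficient of the Gauss-Bonnet density
is part of the invariant Lagrangian and must be single valued on $M$. This term
is not a phase in the Euclidean path integral.}

The Wess-Zumino term is given by a real equivariant five-form $H$ with
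$\rmd H=I$. On each chart one solves
\begin{equation}
 \rmd B=H-Y\,.
 \label{defB}
\end{equation}
The gauge variation of $\int B$ is opposite to the consistent anomaly. On the
overlap of two charts, $Y$ changes by an exact form, which describes the anomalous
Jacobian of the change of fermion frame, and $B$ changes in the opposite way.

The invariant Lagrangian is the spacetime part of a real form $-K\in\cA^4$. It
may have any finite number of derivatives. The total counterterm is
\begin{equation}
 S=\int(B-K)\,,\qquad \rmd(B-K)=-(Y-X)+\big(\hat H-X-\rmd K\big)\,.
 \label{S}
\end{equation}
The first term on the right cancels (\ref{anomaly}). The second is a covariant
five-form, whose descent is a violation of supersymmetry alone. We therefore say
that \emph{the anomaly is cancelled} if
\begin{equation}
 \rmd H=I\qquad\mbox{and}\qquad \rmd K=\hat H-X\,.
 \label{cancel}
\end{equation}
We will show that, for given $H$ with $\rmd H=I$, a solution $K$ exists if and
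only if
\begin{equation}
 H=\rmd^cb+\rmd\beta
 \label{Hcond}
\end{equation}
for some real $b\in\Omega^{2,2}$ and some real equivariant four-form $\beta$.
This implies the criterion (\ref{main}). The case $I=0$ is included, and
classifies the gauge invariant Wess-Zumino terms that can be added to
supergravity.

\section{Wess-Zumino action}
\label{ss:WZ}

\subsection{The action}
\label{ss:action}

Suppose that (\ref{Hcond}) holds. The term $\rmd\beta$ is accounted for by adding
$\hat\beta$ to $K$, so we take $H=\rmd^cb$. The closed form $\hat H-X$ has parts
with $m=3$ or $n=3$, and (\ref{poincare}) does not apply to it directly. These
parts have to be removed first.

The part $\hat b_{2,2}$ contains no $e$. By (\ref{d0}) it equals $\rmd_0\gamma$
for a real covariant three-form $\gamma=\gamma_{1,1}$. We define
\begin{equation}
 b'=\hat b-\rmd\gamma\,,\qquad\mbox{so that}\qquad
 b'\in\cA^4_2\,,\qquad b'_{2,2}=0\,,\qquad\rmd b'=\rmd\hat b\,,
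\end{equation}
and put
\begin{equation}
 K_0=-\rmi\big(b'_{2,0}+b'_{2,1}\big)+\rmi\big(b'_{0,2}+b'_{1,2}\big)\,.
 \label{K0}
\end{equation}
This form is real. Its part with $m=2$ is $-\rmi$ times that of $b'$, because
$b'_{2,2}=0$. Only parts with $m=2$ can contribute to the $m=3$ part of a
derivative. Hence
\begin{equation}
 (\rmd K_0)_{m=3}=-\rmi\,(\rmd\hat b)_{m=3}
 =-\rmi\,\big(\widehat{\partial b}\big)_{m=3}=\hat H_{m=3}\,.
\end{equation}
In the last two steps we used that $\bar\partial b$ has type $(2,3)$, and by
(\ref{type}) has no part with $m=3$. The complex conjugate equation holds for
$n=3$. It follows that
\begin{equation}
 \hat H-X-\rmd K_0\in\cA^5_2\,.
\end{equation}
This form is closed, since $\rmd\hat H=\hat I=\rmd X$. Now (\ref{poincare})
applies, and after three steps of the recursion it gives $K_1\in\cA^4_1$ with
$\rmd K_1=\hat H-X-\rmd K_0$. Thus
\begin{equation}
 K=K_0+K_1
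\end{equation}
solves (\ref{cancel}). This proves sufficiency, off shell and to all orders in
the fermions and the gravitino.

\subsection{Kinetic and Chern-Simons terms}
\label{ss:compare}

The shift in (\ref{shift}) is imaginary, so that
\begin{equation}
 b_f=\ft12\Re f_{AB}\,\phi^A\phi^B
\end{equation}
is an equivariant form. From (\ref{ddbar}) one finds
\begin{equation}
 \rmd^cb_f=\ft12\,\rmd_M(\Im f_{AB})\,\phi^A\phi^B\,,\qquad
 \rmd\rmd^cb_f=-\ft12C_{AB,C}\,\phi^A\phi^B\phi^C\,.
\end{equation}
The structure constants drop out of the last expression by symmetry. The anomaly
considered in \cite{DRSVZ} is $I=-\ft12d_{ABC}\phi^A\phi^B\phi^C$, and
(\ref{main}) becomes $C_{(AB,C)}=d_{ABC}$. This is the symmetric part of
(\ref{old}).

The remaining part follows from (\ref{defB}). One has
\begin{equation}
 \hat H-Y=\rmd\big(\ft12\Im f_{AB}\cF^A\cF^B\big)
 -\big(\ft12C_{AB,C}W^C\cF^A\cF^B+Y\big)\,.
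\end{equation}
The last bracket is a closed polynomial in $W$ and $\cF$, and its primitive is
the GCS term. In the Abelian case, $Y=-\ft12d_{ABC}W^C\cF^A\cF^B$ gives
\begin{equation}
 B=\ft12\Im f_{AB}\cF^A\cF^B+\ft13\big(C_{AB,C}-d_{ABC}\big)W^CW^A\cF^B\,,
\end{equation}
with the coefficients of \cite{DRSVZ}. Furthermore, by (\ref{K0}), the real and
imaginary parts of $f_{AB}$ combine in $(B-K)_{0,2}$ into a multiple of
$\bar\psi\bar\psi ee\,f_{AB}\lambda^A\lambda^B$. This is the leading term of the
density formula for the kinetic terms of the vector multiplets.

Conversely, suppose that $I$ has constant coefficients and that
$b=b_{AB}\phi^A\phi^B$. Then (\ref{main}) forces $b_{AB}$ to be pluriharmonic,
and so locally the real part of a holomorphic function. The mechanism of
\cite{DRSVZ} therefore gives exactly the solutions of this form.

In general one writes $b=b_f+b_1$, where $b_f$ describes the kinetic terms that
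are already present, and adds the action for $b_1$. The existence of a solution
does not depend on the choice of $f_{AB}$. The four terms in (\ref{bgeneral})
give, respectively, a locally supersymmetric version of the term of \cite{NR},
couplings $\cF\wedge\cD z\wedge\cD\bar z$ and their partners, corrections to the
gauge couplings, and curvature squared terms.

\section{The condition for cancellation}
\label{ss:nec}

We now assume that (\ref{cancel}) has a solution and derive (\ref{Hcond}). The
form $K$ may depend on all tensor fields, including those of the supergravity
multiplet. We will construct a substitution that commutes with $\rmd$ and turns
$K$ into an equivariant form on $M$.

\subsection{A truncation of the superforms}
\label{ss:trunc}

Consider all polynomials in the coframe and the tensor fields, invariant or not.
They carry three gradings: the dimension $\Delta$, the chiral weight $r$, and the
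third component $j$ of the undotted spin. Functions on $M$ have weight zero. It
is convenient to use the combinations
\begin{equation}
 E=\Delta+2j-\ft32r\,,\qquad \ell=\Delta-\ft12r\,.
\end{equation}
The weights of the derivatives are
\begin{equation}
 \begin{array}{c|ccccc}
 &\cD_1&\cD_2&\bar\cD_\da&\cD_{1\da}&\cD_{2\da}\\\hline
 \Delta&\frac12&\frac12&\frac12&1&1\\
 r&1&1&-1&0&0\\
 j&\frac12&-\frac12&0&\frac12&-\frac12\\\hline
 E&0&-2&2&2&0\\
 \ell&0&0&1&1&1
 \end{array}
\end{equation}
and the dual one-forms have the opposite weights. The off-shell transformation
rules do not involve the superpotential, and $\cD$ preserves all these gradings.
Every $\hat\alpha$ has $\Delta=r=0$. We can therefore assume that $X$ and $K$
have $\Delta=r=0$ as well. The truncation is done in two steps.

First, we set to zero all one-forms and tensor fields with $E\ne0$. This is
compatible with $\cD$, because a monomial with $E\neq0$ contains at least one
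such factor. What remains is
\begin{equation}
 \psi\equiv\psi^1\,,\qquad\varepsilon^\da\equiv e^{2\da}\,,
\end{equation}
and the space $V$ of tensor fields with $E=0$. Note that any product of three
$\varepsilon$ vanishes. As $\psi$ is a commuting variable, we may also allow
negative powers of it. For $t\in V$,
\begin{equation}
 \psi^{-1}\cD t=\cQ t+\ldots+\psi^{-1}\varepsilon^\da\cD_{2\da}t\,.
 \label{Dt}
\end{equation}
Here $\cQ$ is the action of $\cD_1$ in the free, linearized multiplet to which
$t$ belongs, and $\cQ^2=0$. The dots denote terms of two kinds. There are
products of at least two tensor fields, each of lower dimension than $\cQ t$.
If $t$ belongs to a chiral multiplet or to the supergravity multiplet, there are
also terms linear in the vector multiplets, with Killing vectors or moment maps
as coefficients.

For the second step we decompose each multiplet as
\begin{equation}
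 V=U\oplus\cQ U\oplus{\cal H}\,,
\end{equation}
where $\cQ$ is injective on $U$, and ${\cal H}$ represents its cohomology. We
choose the decomposition to respect the gradings and the dotted
$\mathfrak{sl}(2)$. It involves only Lorentz indices, and so it is covariant
under gauge, K\"ahler and coordinate transformations.

We can use $\psi^{-1}\cD u$, $u\in U$, as independent variables instead of
$\cQ u$. Indeed, for $\varepsilon=0$ the substitution (\ref{Dt}) is triangular if
one orders the fields by dimension and, at equal dimension, puts the vector
multiplets first. The terms with $\varepsilon$ are nilpotent and do not affect
invertibility. We then set
\begin{equation}
 u=0\,,\qquad\cD u=0\qquad(u\in U)\,.
\end{equation}
This is again compatible with $\cD$, since $\cD^2u$ is given by the curvatures
acting on $u$. The two Lorentz curvatures whose generators change $j$ have
$E\ne0$ and were removed in the first step. All other generators map $U$ to
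itself.

We call the resulting substitution $\pi$. It commutes with $\cD$, and its values
are polynomials in the independent variables $\psi^{\pm1}$, $\varepsilon^\da$ and
${\cal H}$, with coefficients on $M$.

\subsection{The linearized multiplets}

We claim that ${\cal H}$ consists of the following representations, each
occurring once per multiplet and for every $k\ge1$:
\begin{equation}
 \begin{array}{l|ccc|c}
 \mbox{multiplet}&\ell&r&\mbox{dotted spin}&\mbox{lowest member}\\\hline
 \mbox{chiral}&0&1&0&\chi^i_1\\
 \mbox{antichiral}&k&0&k/2&\cD_{2\da}\bar z^{\bar\imath}\\
 \mbox{vector}&k&1&k/2&\bar\lambda^A_\da\\
 \mbox{supergravity}&k&1&k/2+1&\bar\cW_{\da\dot\beta\dot\gamma}
 \end{array}
 \label{table}
\end{equation}
Closely related results are contained in \cite{Brandt96,SW}. We give a direct
derivation.

The linearized tensor fields at the origin of flat superspace are dual to the
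polynomial prepotentials modulo gauge transformations. On these, $\cQ$ acts as a
supersymmetry generator. In chiral coordinates $(y,\theta)$ and antichiral
coordinates $(\bar y,\bar\theta)$ it is, up to factors,
\begin{equation}
 \cQ=\frac{\partial}{\partial\theta^1}\,,\qquad
 \cQ=\bar\theta^\da\frac{\partial}{\partial\bar y^{1\da}}\,,
\end{equation}
respectively. There is no cohomology on chiral or unconstrained superfields,
because $\{\cQ,\theta^1\}=1$. On antichiral superfields $\cQ$ is the de Rham
operator in $\bar y^{1\da}$. Its cohomology is the space $\CC[w]$ of polynomials
in $w^\da\equiv\bar y^{2\da}$, which has $E=0$.

For the matter multiplets we must divide by the constants, as $z$ and $\bar z$
are not counted among the tensor fields. This leaves the class of $\theta^1$ for
a chiral multiplet and $\CC[w]/\CC$ for an antichiral one. These are the first
two lines of (\ref{table}).

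The prepotential of a vector multiplet is unconstrained. Its gauge parameters
are a chiral and an antichiral superfield, modulo one constant that acts
trivially. The long exact cohomology sequence gives $\CC[w]/\CC$, with $r$
shifted by one. This is the third line.

The prepotentials of old minimal supergravity are four unconstrained superfields
and a chiral and an antichiral compensator \cite{OS,BK}. Their cohomology is
$\CC[w]$. The gauge parameters are the vector fields on chiral and on antichiral
superspace, on which $\cQ$ acts by the Lie bracket. The former have no
cohomology. For the latter, $\cQ$ maps $\partial/\partial\bar\theta^\da$ to
$\partial/\partial\bar y^{1\da}$, and the cohomology consists of the polynomial
vector fields $v^\da(w)\,\partial/\partial w^\da$. The compensator transforms
with the divergence of $v$, and this map onto $\CC[w]$ is surjective.

The parameters that act trivially form the super-Poincar\'e algebra. There,
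$\cQ$ pairs two undotted Lorentz generators with the undotted supercharges, and
the dotted supercharges with two translations. The third undotted Lorentz
generator has $E\ne0$. At $E=0$ one is left with the translations of $w$ and the
dotted $\mathfrak{sl}(2)$, i.e.\ with the divergence-free $v$ of degree at most
one. The long exact sequences then identify the cohomology with the
divergence-free vector fields of degree $k+1\ge2$, again with $r$ shifted by
one. These have spin $k/2+1$, which gives the last line. In each line, the lowest
member is the only tensor field of that multiplet with the given quantum
numbers.

\subsection{The cancellation}

Under $\pi$, a covariant form with $\Delta=r=0$ becomes a $\fg$-invariant
$\mathfrak{sl}(2)$ singlet with $\ell=r=0$. In each of its monomials the power of
$\psi$ is fixed by $r=0$. The number $q\le2$ of factors $\varepsilon$ equals the
total $\ell$ of the tensor fields. From (\ref{table}) we can list all such
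singlets. They are polynomials in $\psi\chi_1^i$, multiplied by
\begin{enumerate}
\item[$q=0$:] the unit;
\item[$q=1$:] one of the forms $\varepsilon^\da\cD_{2\da}\bar z^{\bar\imath}$ and
$\psi\varepsilon^\da\bar\lambda^A_\da$;
\item[$q=2$:] a product of two of these, or
$\psi^2\varepsilon^\da\varepsilon_\da\bar\cW^2$.
\end{enumerate}
For $q=2$ we used that $\varepsilon\varepsilon$ is a singlet, that no field with
$\ell=2$ in (\ref{table}) is a singlet, and that spins $1/2$ and $3/2$ cannot be
coupled to zero.

By (\ref{matter}) and (\ref{Phat}), these building blocks are the images of
$\cD z^i$, $\cD\bar z^{\bar\imath}$, $\cF^A$ and $\hat P$, up to nonzero factors
and terms with more $\varepsilon$. For $q\le2$ they obey no relations other than
graded commutativity. The map $\alpha\mapsto\pi(\hat\alpha)$ is thus triangular
in $q$ with invertible diagonal, and it annihilates the forms with $q\ge3$. We
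conclude that
\begin{equation}
 \alpha\mapsto\pi(\hat\alpha)\quad\mbox{is an isomorphism from}\quad
 \Omega\big/\Omega^{\bullet,\ge3}\quad\mbox{onto these singlets.}
 \label{iso}
\end{equation}

We can now apply $\pi$ to $\rmd K=\hat H-X$. Every term of the five-form $X$ has
$m\le2$. It therefore contains a $\bar\psi$ or at least three $e$, and
$\pi(X)=0$. By (\ref{iso}), $\pi(K)=\pi(\hat\sigma)$ for a complex equivariant
four-form $\sigma=\sigma^{4,0}+\sigma^{3,1}+\sigma^{2,2}$, and
$H-\rmd\sigma\in\Omega^{\bullet,\ge3}$. Explicitly,
\begin{equation}
 H^{5,0}=\partial\sigma^{4,0}\,,\qquad
 H^{4,1}=\bar\partial\sigma^{4,0}+\partial\sigma^{3,1}\,,\qquad
 H^{3,2}=\bar\partial\sigma^{3,1}+\partial\sigma^{2,2}\,.
\end{equation}
Define the real forms
\begin{equation}
 b=-\Im\sigma^{2,2}\,,\qquad
 \beta=\Re\sigma^{2,2}+2\Re\big(\sigma^{4,0}+\sigma^{3,1}\big)\,.
\end{equation}
Then $H-\rmd\beta$ has no parts of type $(5,0)$ or $(4,1)$, and its $(3,2)$ part
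is $-\rmi\partial b$. Since it is real, $H-\rmd\beta=\rmd^cb$. This proves
(\ref{Hcond}).

Together with section \ref{ss:action}, we have shown that the anomaly can be
cancelled if and only if $I=\rmd\rmd^cb$. Comparing the coefficients of $P$ in
(\ref{bgeneral}), this amounts to the two conditions
\begin{equation}
 I_6=\rmd\rmd^cb_4\,,\qquad I_2=\rmd\rmd^c\rho\,,
 \label{two}
\end{equation}
where $b_4$ does not contain $P$. The constant $\kappa$ has disappeared, because
$I_2\,c_1(L)^2=\rmd\rmd^c\big(\rho\,c_1(L)^2\big)$.

\section{Specializing to particular scalar manifolds}
\label{ss:special}

\subsection{Stein manifolds}

Let $\fg$ be the Lie algebra of a compact connected group $G$ that acts on a
Stein manifold $M$. Examples are $\CC^n$, the non-compact hermitian symmetric
spaces, and the complexified cosets $G^\CC/G_0^\CC$. We show that in this case
\emph{every} $H$ with $\rmd H=I$ satisfies (\ref{Hcond}).

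A $\bar\partial$-closed $\alpha\in\Omega^{p,q}$ with $q>p$ is
$\bar\partial$-exact. To see this, note that its term of lowest order in $\phi$
is $\bar\partial_M$-closed and has positive antiholomorphic degree on $M$. By
Cartan's theorem B it has a primitive, which can be averaged over $G$.
Subtracting $\bar\partial$ of this primitive raises the lowest order in $\phi$,
and the process ends because that order is at most $p$.

As $\rmd H$ has type $(3,3)$, we can use this to remove first $H^{0,5}$ and then
$H^{1,4}$, with their conjugates, by subtracting real exact forms. After that,
$H^{2,3}$ is $\bar\partial$-closed and equals $\bar\partial\sigma$ with
$\sigma\in\Omega^{2,2}$. Hence
$H=\bar\partial\sigma+\partial\bar\sigma=\rmd\Re\sigma+\rmd^c\Im\sigma$, as
claimed.

For these theories supersymmetry thus adds no condition to the topological one.
Suppose that $M$ retracts equivariantly onto the orbit of a point with
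stabilizer $G_0$. Its equivariant cohomology is then the ring of invariant
polynomials of $G_0$. \emph{The anomalies can be cancelled if and only if the
cubic and the mixed gravitational anomalies of the unbroken group $G_0$ vanish.}
We mention two cases.
\begin{enumerate}
\item For $M=G^\CC/G_0^\CC$, possibly with additional linear matter, all
anomalies that vanish on $G_0$ are cancelled. This includes cubic anomalies of
${\rm SU}(n)$. They are not accessible with (\ref{old}): for a semisimple algebra
one has $C_{AB,C}=2f_{C(A}{}^DZ_{B)D}$ with constant symmetric $Z$ \cite{DRSVZ},
and so $C_{(AB,C)}=0$.
\item For $M=\CC^n$ with a linear action one has $G_0=G$. Consider a ${\rm U}(1)$
with charges $Q$ and Fayet-Iliopoulos constant $\xi$, in a theory with
$n_\lambda$ gaugini. The chiral fermions have charges $Q+\xi/2$, and the gaugini
and the gravitino have charge $-\xi/2$. The purely Abelian conditions from
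(\ref{I62}) are
\begin{equation}
 \trace\big(Q+\ft12\xi\big)^3=\ft18(n_\lambda+3)\xi^3\,,\qquad
 \trace\big(Q+\ft12\xi\big)=\ft12(n_\lambda-21)\xi\,.
\end{equation}
They are equivalent to equations (3.31) and (3.32) of \cite{EFK}, which were
obtained there with bosonic counterterms. Together with the corresponding
non-Abelian conditions, they are therefore also sufficient for local
supersymmetry.
\end{enumerate}

\subsection{An anomaly that is obstructed by supersymmetry}

Take four chiral multiplets with scalars $s,x\in\CC^*$ and $y,v\in\CC$, and let
$M$ be the quotient by
\begin{equation}
 (s,x,y,v)\sim(\rme^ys,\ \rme x,\ y,\ v)\,.
\end{equation}
With $\zeta=\log x$, the coordinate $x$ parametrizes the torus
$T=\CC/(\mathbb{Z}+2\pi\rmi\mathbb{Z})$. The real function $t$ and the angle $a$,
\begin{equation}
 t=\log|s|^2-2\Re y\,\Re\zeta\,,\qquad a=\arg s-\Im y\,\Re\zeta\,,
\end{equation}
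are well defined on $M$. We choose the K\"ahler form
\begin{equation}
 \omega=\rmi c\,(\rmd\zeta\wedge\rmd\bar\zeta+\rmd y\wedge\rmd\bar y)
 +\rmi\partial_M\bar\partial_M\big(h(t)+|v|^2\big)\,,\qquad
 h'(t)=\ft12c\arctan t\,.
\end{equation}
The constant $c>0$ is chosen such that $L^{1/2}$ exists on $T$. One has
\begin{equation}
 \partial_M\bar\partial_Mt
 =-\ft12(\rmd y\wedge\rmd\bar\zeta+\rmd\zeta\wedge\rmd\bar y)\,.
 \label{ddt}
\end{equation}
Since $|h'|<c$ and $h''>0$, the metric is positive. It is bounded below by a
multiple of $|\rmd y|^2+|\rmd v|^2+\rmd t^2/(1+t^2)$, and the map $(y,v,t)$ is
proper. Hence the metric is complete.

We gauge the ${\rm U}(1)$ under which $s$ and $v$ have charge one, and let $L$ be
pulled back from $T$ with trivial action. We add 24 Abelian vector multiplets
under which nothing is charged, and take $f_{AB}$ constant. Then
$n_\lambda=25$, and the coefficient of $c_1(L)$ in the bracket of $I_2$ is
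$\ft12(25-21-4)=0$. The determinant of $TM$ has the nowhere vanishing section
$s\partial_s\wedge x\partial_x\wedge\partial_y\wedge\partial_v$, of charge
$\pm1$. Up to $\rmd\rmd^c$ of an invariant function, $I_2$ is therefore a nonzero
multiple of the variable $\phi$ of this ${\rm U}(1)$.

There is no topological obstruction. The axion $a$ shifts under ${\rm U}(1)$, so
that $\phi=-\rmd(\rmd_Ma)$ is exact. The action is free and $M/{\rm U}(1)$ is
homotopy equivalent to $T$, so that all closed forms of degree six built with
$\phi$ are exact too. A bosonic Wess-Zumino term thus cancels all the anomalies.
For the mixed gravitational anomaly it is the usual Green-Schwarz term $a\,p_1$.

The second condition in (\ref{two}), however, requires an invariant function with
$\rmd\rmd^c\rho=\phi$. By (\ref{ddbar}), $\rho$ must be pluriharmonic, and the
contraction of $\rmd^c\rho$ with the Killing vector must be a nonzero constant.
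At $v=0$ the latter means that $\partial\rho/\partial\log|s|$ is a nonzero
constant. So $\rho$ is a nonzero multiple of $t+g$, where $g$ is a function on
$T\times\CC$. Pluriharmonicity and (\ref{ddt}) then give
\begin{equation}
 \partial_{\bar\zeta}\partial_yg=\ft12\,.
\end{equation}
The integral of the left-hand side over $T$ vanishes, which is a contradiction.

In this model, every Wess-Zumino term that restores gauge invariance leaves a
supersymmetry anomaly $\hat H-X$, and no invariant Lagrangian removes it. This
does not conflict with the absence of pure supersymmetry anomalies found in
\cite{Brandt96}, as that analysis is local in field space.

\section{Conclusions}
\label{ss:concl}

We have determined when the local anomalies of matter-coupled $\mathcal{N}=1$
supergravity can be cancelled by Wess-Zumino terms and invariant counterterms.
The answer involves three objects:
\begin{enumerate}
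\item The fermion spectrum defines a closed equivariant $(3,3)$-form $I$, which
contains the gauge, sigma model, K\"ahler and mixed gravitational anomalies.
\item A real equivariant $(2,2)$-form $b$ generalizes the real part of the gauge
kinetic function.
\item Its derivative $H=\rmd^cb$ generalizes the Peccei-Quinn and GCS terms. Up
to exact forms, no other Wess-Zumino term is compatible with supersymmetry.
\end{enumerate}
Gauge invariance and local supersymmetry can both be maintained if and only if
\begin{equation}
 I=\rmd\rmd^cb\,.
\end{equation}
For compact groups acting on Stein manifolds this is equivalent to the
topological condition. For other targets it can be strictly stronger.

We have used the standard form (\ref{anomaly}) of the one-loop anomaly, and have
not rederived it from a regularization of supergravity. The action is given by
(\ref{K0}) and a finite algebraic recursion, which we have not expanded in
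components. In general it contains four-derivative terms and derivatives of
auxiliary fields, as the rigid term does \cite{NR,Nitta}. These should be treated
perturbatively, like other one-loop terms of an effective action.

We have not considered global anomalies, which lead to quantization conditions on
$H$. In the bosonic theory one can adjust the periods of $H$ by adding any closed
form, while (\ref{Hcond}) allows only those of the form $\rmd^cb$. It would be
interesting to know whether this produces further constraints, and to extend the
criterion to the magnetic gaugings of \cite{DSTVZ}.

\appendix
\section{The cohomology of $\rmd_0$}

Regard $\psi^\alpha$ and $\bar\psi^\da$ as homogeneous coordinates on
$\mathbb{P}^1\times\mathbb{P}^1$. The polynomials with $p$ factors $e$, $m$
factors $\psi$ and $n$ factors $\bar\psi$ are the global sections of
${\cal K}_p=\Lambda^p\CC^4\otimes{\cal O}(m,n)$. The operator $\rmd_0$ acts on the
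complex of sheaves
\begin{equation}
 {\cal K}_{p+i}=\Lambda^{p+i}\CC^4\otimes{\cal O}(m-i,n-i)\,.
\end{equation}
This is the Koszul complex of the four sections $\psi^\alpha\bar\psi^\da$. They
have no common zero, and so the complex of sheaves is exact.

Let $Z_k\subset{\cal K}_k$ be the kernel of $\rmd_0$. The sequences
$0\to Z_{k}\to{\cal K}_{k}\to Z_{k-1}\to0$ show that the cohomology of $\rmd_0$
on global sections at ${\cal K}_p$ embeds in $H^1(Z_{p+1})$. They also show that
this group vanishes if $H^1({\cal K}_{p+2})=H^2({\cal K}_{p+3})=0$, since there is
no $H^3$ on a surface. By the K\"unneth formula, and as $m,n\ge0$,
\begin{equation}
 \begin{aligned}
 H^1({\cal K}_{p+2})\ne0\quad&\Longrightarrow\quad p\le2\,,\quad mn=0\,,\\
 H^2({\cal K}_{p+3})\ne0\quad&\Longrightarrow\quad p\le1\,,\quad m,n\le1\,.
 \end{aligned}
\end{equation}
In the second case the degree $N=p+m+n$ is at most three. In the first,
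$m+n=N-p\ge N-2$. This proves (\ref{d0}).

\end{document}
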